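\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\pq}{[p]_q}
\newcommand{\Lb}{{\breve L}}
\newcommand{\Nb}{\breve N}
\newcommand{\Dh}{\widehat D}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DW}{\mathcal{D}_{\mathrm{Wach}}}
\newcommand{\RepZ}{\mathrm{Rep}^{\mathrm{cris}}_{\Zp}}
\newcommand{\RepQ}{\mathrm{Rep}^{\mathrm{cris}}_{\Qp}}
\newcommand{\Ainf}{A_{\inf}}
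\newcommand{\Bc}{B_{\mathrm{cris}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\OBc}{\mathcal{O}B_{\mathrm{cris}}}
\newcommand{\Dc}{D_{\mathrm{cris}}}
\newcommand{\ODc}{\mathcal{O}D_{\mathrm{cris}}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\ev}{ev}

\title{\textsc{Crystalline representations and Wach modules:\\ the derived equivalence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textsc{Abstract.}
Let $L$ be an absolutely unramified complete discrete valuation field whose residue field has a finite $p$-basis. We show that the Wach module functor is an equivalence, and that it extends to an equivalence between the bounded derived category of lattices in crystalline representations of $G_L$ and a category of twisted complexes of Wach modules. This computes all extension groups of crystalline lattices. The same holds over small affine bases. For an infinite $p$-basis, the derived statement is false.

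\section{Introduction}

Let $F$ be an absolutely unramified complete discrete valuation field with perfect residue field of characteristic $p$. Fontaine \cite{Fon} described all $\Zp$-representations of $G_F$ by \'etale $(\varphi,\Gamma)$-modules. The work of Wach, Colmez and Berger \cite{Wac,Col,Ber} then singled out the crystalline ones, as those whose $(\varphi,\Gamma)$-module is generated by a \emph{Wach module}. Abhinandan \cite[Theorem 1.1]{AbhA} extended this classification to absolutely unramified fields whose residue field is finite separable over $\kappa(X_1,\dots,X_d)$, with $\kappa$ perfect. In \cite{AbhB} he extended it to small affine bases.

These theorems compare objects and morphisms. They do not compare exact sequences, because the Wach module functor is not exact. Nor do they describe higher extension groups, which for $d>0$ survive even after inverting $p$. One is led to ask: \emph{can the whole derived category of crystalline lattices be computed from Wach modules?}

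In this article we attach to every Wach module an explicit complex of cochains. Using these as complexes of morphisms, we form a triangulated category $\DW$ of twisted complexes of Wach modules. Our main result is the following.

\begin{thm}[Theorem \ref{thm:main} and Proposition \ref{prop:infinite}]\label{thm:intro}
Let $L$ be an absolutely unramified complete discrete valuation field with residue field $k$ of characteristic $p$.
\begin{enumerate}
\item[(1)] If $[k:k^p]<\infty$, then lattices in crystalline representations of $G_L$ are equivalent to Wach modules, and this extends to an equivalence of triangulated categories
\[ D^b\big(\RepZ(G_L)\big)\iso \DW(O_L). \]
\item[(2)] If $[k:k^p]=\infty$, then there is no exact structure on the category of Wach modules for which the identity extends to an equivalence between its bounded derived category and $\DW(O_L)$.
\end{enumerate}
\end{thm}

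There is no restriction on $p$ or on the Hodge--Tate weights. The main theorem of \cite{AbhA} is the part of (1) concerning objects in degree zero, for the residue fields mentioned above. We also prove (1) over small affine bases.

\subsection{The classical case}

For a perfect residue field, Berger's theorem gives the equivalence in degree zero. Bloch and Kato \cite{BK} showed that crystalline extensions of $\Qp$ by $V$ are computed by the complex $\varphi-1:\Fil^0\Dc(V)\to\Dc(V)$. Integrally, the following standard example already shows a difficulty. It works over every base considered below.

\begin{exam}\label{ex:nonexact}
Let $T=\{(a,b)\in\Zp\oplus\Zp(p-1): a\equiv b \bmod p\}$. Its Wach module has basis $(1,1)$, $(0,p\mu^{1-p})$ over the base ring $A^+$ recalled below. The projection $T\to\Zp(p-1)$ is surjective. The induced map of Wach modules has cokernel $A^+/(p,\mu^{p-1})$.
\end{exam}

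So a complex computing extensions of lattices must see more than extensions of Wach modules.

\subsection{The imperfect residue field case and the relative case}

Let $R$ be either the ring $O_L$ of Theorem \ref{thm:intro}(1), with $[k:k^p]=p^d$, or a small affine ring of relative dimension $d$ (see \S\ref{subsec:setup}). Let $G$ be the fundamental group of $R[1/p]$. The ring $A^+=R[[\mu]]$ carries a Frobenius $\varphi$ and an action of $\Gamma=\Zp^d\rtimes\Zp^\times$. Let $A$ be the $p$-adic completion of $A^+[1/\mu]$.

\subsubsection{Wach complexes}
A Wach module $N$ over $A^+$ is the intersection of $M=N[1/p]$ with the \'etale $(\varphi,\Gamma)$-module $\Delta=A\otimes_{A^+}N$. We imitate this description on cochains. Let $\cH(\Delta)$ be the Fontaine--Herr complex. Inside $\cH(\Delta)[1/p]$ we define a subcomplex $\cS(M)$ by asking that cochains of $\Gamma$ with $n$ arguments take values in $\mu^nM$, and that their differentials satisfy the same rule. This extends to all degrees the axiom that $\Gamma$ acts trivially on $N/\mu N$. The \emph{Wach complex} of $N$ is the homotopy fibre product
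\[ \cW(N)=\cS(M)\times^h_{\cH(\Delta)[1/p]}\cH(\Delta). \]
The category $\DW(R)$ is generated by Wach modules, and its morphisms $N\to N'[i]$ form the group $H^i\cW(\Hom_{A^+}(N,N'))$. Precise definitions are in \S\ref{subsec:def}.

\subsubsection{Main results}
Write $\bN(T)$ for the Wach module of a crystalline lattice $T$, and $\Ext_{\mathrm{cris}}$ for Yoneda groups computed among crystalline lattices or crystalline $\Qp$-representations.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro2}
The functor $\bN$ extends to an equivalence $D^b(\RepZ(G))\iso\DW(R)$. In particular, for all $i$,
\[ \Ext^i_{\mathrm{cris}}(T,T')\iso H^i\cW\big(\Hom_{A^+}(\bN(T),\bN(T'))\big). \]
\end{thm}

For a filtered $(\varphi,\nabla)$-module $D$, let $\Syn(D)$ be the fibre of $\varphi-1:\Fil^0\DR(D)\to\DR(D)$, where $\DR(D)$ is the de Rham complex.

\begin{cor}[Corollary \ref{cor:ext}]\label{cor:intro}
Let $T$ be a crystalline lattice, $V=T[1/p]$ and $D=\ODc(V)$. Then $\Ext^i_{\mathrm{cris}}(\Qp,V)\cong H^i\Syn(D)$ for all $i$, and $\RepQ(G)$ has homological dimension exactly $d+1$. Moreover, there is a long exact sequence
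\[ \cdots\to H^{i-1}(G,V/T)\to\Ext^i_{\mathrm{cris}}(\Zp,T)\to H^i\Syn(D)\to H^i(G,V/T)\to\cdots. \]
\end{cor}

For example, $\Ext^{i+1}_{\mathrm{cris}}(\Qp,\Qp(r))\cong H^i_{\mathrm{dR}}(R[1/p])$ for $r>d$. For $R=\Zp$, local class field theory gives $\Ext^3_{\mathrm{cris}}(\Zp,\Zp(1))\cong\Qp/\Zp$.

\subsubsection{Strategy for the proof}
We must show that every class of positive degree in $\cW(\bN(T))$ dies after embedding $T$ in a larger crystalline lattice.

For the rational part, we tensor with the Wach module $P_n$ of polynomials of degree at most $n$ in the Kummer classes of the coordinates. Terms of high degree have large slope and deep filtration, so they do not contribute to $\Syn$. We may therefore replace polynomials by power series. The Poincar\'e lemma then collapses $\Syn$ to a complex of length one (Proposition \ref{prop:kummer}).

For the torsion part, let $J\subset G$ be the common kernel of all crystalline representations. The same computation supplies enough crystalline extensions to split all Artin--Schreier classes on $J$. Hence $J$ has no higher cohomology with $p$-torsion coefficients (Proposition \ref{prop:J}), and we conclude using the Stone--Weierstrass theorem.

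For $R=O_L$, we first deduce the equivalence in degree zero directly from Berger's theorem. The point is that Berger's module is a fixed point of an operator that lowers the field of definition in the tower $L(X_i^{1/p^n})$.

\subsubsection{Relation to other works}
The equivalences of \cite{AbhA,AbhB}, and the logarithmic one of Abhinandan and Benois \cite{AB}, concern degree zero. For small affine $R$ we use \cite{AbhB} as an input. For $R=O_L$ our proof does not use the main theorem of \cite{AbhA}, although it follows that paper in passing to the field $\Lb$ with perfect residue field. We do not treat ramified or logarithmic bases.

For $d=0$, Abhinandan \cite{AbhC} computes Bloch--Kato Selmer groups by a syntomic complex with coefficients in a Wach module, and Du and Zhao \cite{DZ} give a prismatic Herr complex for these groups. Pentland \cite{Pen}, extending a result of Hauck, identifies $D^b(\RepQ(G_K))$ with perfect $F$-gauges up to isogeny when $K/\Qp$ is finite. Over smooth formal schemes he identifies crystalline $\Ext^1$ with rational syntomic cohomology. He shows that the derived statement fails for $\mathbb{P}^1$, and expects it to hold rarely beyond a point. Corollary \ref{cor:intro} gives a positive answer in all degrees over small affine bases, with syntomic cohomology defined by $\Syn(D)$. We make no comparison with $F$-gauges. Our treatment of torsion classes is related to the loose crystalline lifts of Gao and Liu \cite{GL}.

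Several tools are borrowed. The complex $\cS(M)$ uses Deligne's d\'ecalage \cite{Del}, in the spirit of $L\eta_\mu$ in \cite{BMS}. The fibre product is modelled on Nekov\'a\v{r}'s Selmer complexes \cite{Nek}, and the effaceability criterion comes from \cite[\S3.1]{BBD}. The modules $P_n$ are dual to the logarithm sheaves from the theory of polylogarithms. Modifying a $\varphi$-module according to a filtration, and solving for the result by contraction, goes back to Kisin \cite{Kis} and Genestier--Lafforgue \cite{GeL}.

\subsection{Setup and notations}\label{subsec:setup}

Let $p$ be any prime. Except in \S\ref{subsec:infinite}, the base ring $R$ is of one of two types.
\begin{enumerate}
\item[(I)] $R=O_L$ is a complete discrete valuation ring of characteristic $0$ with uniformiser $p$, and $X_1,\dots,X_d\in R^\times$ lift a $p$-basis of its residue field $k$.
\item[(II)] $R$ is the $p$-adic completion of an \'etale algebra over $W(\kappa)[X_1^{\pm1},\dots,X_d^{\pm1}]$, where $\kappa$ is perfect of characteristic $p$ and $\mathrm{Spec}(R/p)$ is connected.
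\end{enumerate}
The ring $R$ has a unique Frobenius lift $\varphi$ with $\varphi(X_i)=X_i^p$. The derivations $\partial_i=X_i\,\partial/\partial X_i$ commute and satisfy $\partial_i\varphi=p\varphi\partial_i$.

Let $G$ be the \'etale fundamental group of $R[1/p]$. Fix compatible systems $\varepsilon$ and $X_i^\flat$ of $p$-power roots of $1$ and of $X_i$. Write $g(\varepsilon)=\varepsilon^{\chi(g)}$ and $g(X_i^\flat)=\varepsilon^{c_i(g)}X_i^\flat$. Then $(c,\chi):G\to\Gamma=\Zp^d\rtimes\Zp^\times$ is surjective, and we call its kernel $H$. Put $\Gamma'=\Zp^d$, with standard basis $\gamma_1,\dots,\gamma_d$, and $\Gamma_0=\Zp^\times$.

A \emph{crystalline lattice} is a finite free $\Zp$-representation $T$ of $G$ such that $V=T[1/p]$ is crystalline. These form an exact category $\RepZ(G)$, in which a sequence is exact if it is exact as a sequence of $\Zp$-modules. We call its admissible monomorphisms \emph{saturated embeddings}. We use multi-index notation, with $x^{[\alpha]}=x^\alpha/\alpha!$.

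\subsection{Outline of the paper}
In \S\ref{sec:rings} we state the results that we use on $(\varphi,\Gamma)$-modules and crystalline representations. In \S\ref{sec:wach} we prove the equivalence in degree zero. In \S\ref{sec:complexes} we define Wach complexes and study their rational part. In \S\ref{sec:derived} we treat torsion classes, prove the derived equivalence, and show that it fails for an infinite $p$-basis.

\section{Period rings and $p$-adic representations}\label{sec:rings}

\subsection{Period rings}
Put $A^+=R[[\mu]]$, $q=1+\mu$ and $\pq=(q^p-1)/(q-1)$. Extend $\varphi$ by $\varphi(q)=q^p$. The group $\Gamma$ acts on $A^+$, trivially modulo $\mu$, by $g(q)=q^{\chi(g)}$ and $g(X_i)=q^{c_i(g)}X_i$. Finitely generated $A^+$-modules carry the $(p,\mu)$-adic topology. The $p$-adic completion $A$ of $A^+[1/\mu]$ carries the weak topology, which is the inverse limit of the $\mu$-adic topologies on the rings $A/p^s$.

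In type (I), put $L_n=L(X_1^{1/p^n},\dots,X_d^{1/p^n})$ and let $\Lb$ be the completion of $\bigcup_nL_n$. The residue field of $\Lb$ is perfect, its Frobenius maps $L_n$ into $L_{n-1}$, and $G_\Lb=\{g\in G: c(g)=0\}$. For $L'=L_n$ or $\Lb$, put $A^+_{L'}=O_{L'}[[\mu]]$.

Let $\mathbb{C}$ be the completed algebraic closure of $L$, with its usual rings $\Ainf$, $A_{\mathrm{cris}}$, $\Bc$ and $\BdR$. We have embeddings $A^+\subset A^+_\Lb\subset\Ainf$, given by $X_i\mapsto[X_i^\flat]$ and $q\mapsto[\varepsilon]$. Their composite is $(\varphi,G)$-equivariant and extends to $A\subset W(\mathbb{C}^\flat)$. Reduction modulo $p$ shows that $A\cap\Ainf=A^+$. With $t=\log q$, we have $L'[[\mu]]=L'[[t]]\subset\BdR^+$.

\subsection{$p$-adic representations and $(\varphi,\Gamma)$-modules}
For maps of complexes $f,f':P\to Q$, let $\Eq(f,f')$ be the complex
\[ \Eq(f,f')^n=P^n\oplus Q^{n-1},\qquad d(a,b)=(da,\ f(a)-f'(a)-db). \]
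Let $C(\Gamma,-)$ denote continuous inhomogeneous cochains. The Fontaine--Herr complex of an \'etale $(\varphi,\Gamma)$-module $\Delta$ is $\cH(\Delta)=\Eq(\varphi,1)$, formed on $C(\Gamma,\Delta)$.

The next theorem is due to Fontaine and Herr \cite{Fon,Her} for $d=0$. See Scholl \cite[\S2]{Sch} for type (I), and Andreatta and Andreatta--Iovita \cite{And,AI} for type (II).

\begin{thm}\label{thm:phigamma}
\begin{enumerate}
\item[(1)] There is an exact $\otimes$-equivalence $\bD$ from finitely generated $\Zp$-representations of $G$ to \'etale $(\varphi,\Gamma)$-modules over $A$. Free representations correspond to projective modules. Likewise, representations of $H$ are equivalent to \'etale $\varphi$-modules, and restricting to $H$ corresponds to forgetting $\Gamma$.
\item[(2)] The group $H$ has $p$-cohomological dimension at most $1$. For finite $Q$, we have $H^1(H,Q)=\bD(Q)/(\varphi-1)$. The class of $v$ is that of the extension with $\varphi(e)=e+v$.
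\item[(3)] For finite $Q$, the complex $\cH(\bD(Q))$ computes $H^*(G,Q)$, functorially in $Q$.
\end{enumerate}
\end{thm}

In type (I), the representation attached to $\Delta$ is $(W(\mathbb{C}^\flat)\otimes_A\Delta)^{\varphi=1}$, and $W(\mathbb{C}^\flat)\otimes_A\bD(T)=W(\mathbb{C}^\flat)\otimes_{\Zp}T$.

\subsection{Crystalline representations}\label{subsec:cris}
We use Brinon's theory \cite{Bri06,Bri08}. Crystalline representations are stable under sums, subquotients, tensor products and duals. To a crystalline $V$ one attaches the filtered $(\varphi,\nabla)$-module $\ODc(V)=(\OBc\otimes V)^G$ over $R[1/p]$. The functors $\Fil^l\ODc$ are exact.

In type (I) we need more detail. The ring $\OBc$ is obtained by inverting $t$ in the $p$-adically completed divided power polynomial ring over $A_{\mathrm{cris}}$ in the $X_i-[X_i^\flat]$. It embeds in $\BdR^+[[u_1,\dots,u_d]][1/t]$, where
\[ u_i=\log(X_i/[X_i^\flat]),\qquad g(u_i)=u_i-c_i(g)t,\qquad \partial_i=\partial/\partial u_i. \]
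A representation $V$ is crystalline as soon as $\dim_L(\OBc\otimes V)^G\geqslant\dim V$.

Let $V$ be crystalline. Setting $u=0$ identifies $D=\ODc(V)$ with an $L$-subspace of $\Bc\otimes V$, and $\Lb\otimes_LD=\Dc(V|_{G_\Lb})$ as filtered $\varphi$-modules (see \cite[Proposition 4.14]{BT} and \cite[\S2.3]{AbhA}). The element of $\ODc(V)$ with constant term $x$ is $\sum_\alpha u^{[\alpha]}\partial^\alpha x$. Its invariance under $G$ is equivalent to the formula
\begin{equation}\label{eq:taylor}
g(x)=\sum_\alpha (c(g)t)^{[\alpha]}\,\partial^\alpha x\qquad (g\in G)
\end{equation}
in $\BdR\otimes V$, holding for all $x\in D$.

\section{Wach modules}\label{sec:wach}

\subsection{Wach modules over $A^+$}

\begin{defi}[\cite{AbhA,AbhB}]
A \emph{Wach module} is a finitely generated $A^+$-module $N$, on which $\{p,\mu\}$ and $\{\mu,p\}$ are regular sequences, with the following structures:
\begin{enumerate}
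\item[(1)] a continuous semilinear action of $\Gamma$ that is trivial on $N/\mu N$;
\item[(2)] a $\Gamma$-equivariant isomorphism $(\varphi^*N)[1/\pq]\iso N[1/\pq]$.
\end{enumerate}
Let $\bT(N)$ be the representation attached to the \'etale $(\varphi,\Gamma)$-module $A\otimes_{A^+}N$.
\end{defi}

In type (I) the ring $A^+$ is regular local of dimension two, so Wach modules are free. In general, $\Hom_{A^+}(N,N')$ is again a Wach module. Its representation is $\Hom(\bT(N),\bT(N'))$, since $A$ is flat over $A^+$. For $j\in\mathbb{Z}$, the twist $\mu^jN(-j)$ is a Wach module with representation $\bT(N)(-j)$.

Put $M=N[1/p]$ and $\Fil^lM=\{x\in M:\varphi(x)\in\pq^lM\}$. As $\mu$ and $\pq$ are comaximal in $A^+[1/p]$, we have
\begin{equation}\label{eq:fil}
\mu^jM\cap\Fil^lM=\mu^j\Fil^{l-j}M\qquad(j\geqslant0).
\end{equation}
Give $D=M/\mu M$ the induced Frobenius, the image filtration and the operators $\partial_i=(\gamma_i-1)/\mu$. These operators commute and satisfy the Leibniz rule. We have $\partial_i\varphi=p\varphi\partial_i$, and $\partial_i\Fil^lD\subset\Fil^{l-1}D$ by \eqref{eq:fil}. So $D$ is a filtered $(\varphi,\nabla)$-module.

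\begin{thm}\label{thm:zero}
The functor $\bT$ is an equivalence from Wach modules to crystalline lattices. For $V=\bT(N)[1/p]$, there is a natural isomorphism $M/\mu M\cong\ODc(V)$ of filtered $(\varphi,\nabla)$-modules.
\end{thm}

We denote the quasi-inverse by $\bN$. In type (II) this theorem is \cite[Theorem 1.5 and \S5]{AbhB}. In the rest of this section we prove it in type (I).

\subsection{Classical Wach modules}
We use the following results of Berger \cite[\S\S II.1, II.2, III]{Ber}, recalled in \cite[\S4.1]{AbhA}.

\begin{thm}\label{thm:berger}
Crystalline lattices $T$ for $G_\Lb$ are equivalent to Wach modules $\Nb(T)$ over $A^+_\Lb$, with group $\Gamma_0$. We have
\[ \Ainf[1/\mu]\otimes\Nb(T)=\Ainf[1/\mu]\otimes T,\qquad \Lb[[t]]\otimes\Nb(T)=\Lb[[t]]\otimes\Dc(V). \]
The second equality holds inside $\BdR\otimes V$, and both are compatible with $\varphi$.
\end{thm}

Let $N$ be a Wach module over $A^+$ and $T=\bT(N)$. Then $A^+_\Lb\otimes N$ is a Wach module over $A^+_\Lb$. So $T|_{G_\Lb}$ is crystalline and $A^+_\Lb\otimes N=\Nb(T)$. As $A\cap\Ainf=A^+$, we get $N=\bD(T)\cap(\Ainf\otimes\Nb(T))$. The right side is functorial in $T$, so $\bT$ is fully faithful.

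\subsection{Wach modules are crystalline}
Keep $N$ and $T$ as above. By Theorem \ref{thm:berger}, $\widehat M=L[[t]]\otimes N$ embeds $G$-equivariantly in $\BdR\otimes V$.

An element $\sigma\in\Gamma_0$ of infinite order acts $L$-linearly on $\widehat M$, and by $\chi(\sigma)^j$ on $t^j\widehat M/t^{j+1}\widehat M$. These scalars are distinct. Hence $\widehat M=\prod_{j\geqslant0}t^jD$, where $D=\widehat M^{\sigma=1}$ maps isomorphically onto $M/\mu M$. The group $\Gamma_0$ commutes with $\sigma$, so it preserves $D$ and acts trivially on it. Therefore
\[ D\subset(\BdR\otimes V)^{G_\Lb}=\Dc(V|_{G_\Lb})\subset\Bc\otimes V. \]
The series $\log\gamma_i$ converges $t$-adically on $\widehat M$, and $\sigma(\log\gamma_i)\sigma^{-1}=\chi(\sigma)\log\gamma_i$. Thus $\log\gamma_i$ maps $D$ into $tD$, and so equals $t\partial_i$ on $D$. It follows that \eqref{eq:taylor} holds for all $x\in D$.

The lattice in $D$ generated by $\varphi(N/\mu N)$ has a basis $e_j$ with $\partial_ie_j\equiv0$ modulo $p$. So $(\partial/\partial X_i)^p$ vanishes on this lattice modulo $p$. Consequently, for $x\in D$, the series
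\[ \tau(x)=\sum_\alpha(X-[X^\flat])^{[\alpha]}\,(\partial/\partial X)^\alpha x \]
converges in $\OBc\otimes V$. Rewritten in the variables $u_i$, it equals $\sum_\alpha u^{[\alpha]}\partial^\alpha x$, which is $G$-invariant by \eqref{eq:taylor}. The map $\tau$ is injective, and it is $L$-linear by Taylor's formula. Hence $V$ is crystalline.

\subsection{Crystalline implies finite height}
Now let $T$ be a crystalline lattice. Put $D=\ODc(V)\subset\Bc\otimes V$ and $\Nb=\Nb(T)$. For $L'=L_n$ or $\Lb$, put
\[ \Dh_{L'}=L'[[t]]\otimes_LD,\qquad \Xi_{L'}=\sum_lt^{-l}L'[[t]]\otimes_L\Fil^lD. \]
We omit $L'$ when it is clear. Choose $r\geqslant0$ with $t^r\Dh\subset\Xi\subset t^{-r}\Dh$. For $f\in\End(\Dh)$, define $f^\varphi$ by $f^\varphi\circ\varphi=\varphi\circ f$. Choose $m>2r$ such that $p^j\varphi-1$ is bijective on $L'\otimes\End(D)$ for all $L'$ and all $j\geqslant m$. Let $U=1+t^m\End(\Dh)$. This group preserves $\Xi$ and is stable under $f\mapsto f^\varphi$.

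Call an $A^+_{L'}$-submodule of $\Dh_{L'}$ a \emph{model over $L'$} if it is spanned by an $L'[[t]]$-basis. Two models have the same image modulo $t^m$ if and only if they differ by an element of $U$. For a model $N$, put $N_\Xi=N[1/\mu]\cap\Xi$. It lies between $\mu^rN$ and $\mu^{-r}N$, and $\mu^{-r}N/N_\Xi$ has no $p$-torsion. So $N_\Xi$ is free, and its bases are bases of $\Xi$. Writing $\varphi^*$ for the span of the image under $\varphi$, define
\[ \Phi(N)=(\varphi^*N)[1/\pq]\cap(\varphi^*N_\Xi)[1/\mu]. \]
The two modules on the right agree after inverting $\mu\pq$, so they glue to a vector bundle on the punctured spectrum of $A^+_{L'}$. Hence $\Phi(N)$ is free. Moreover,
\begin{equation}\label{eq:height}
\pq^r\varphi^*N\subset\Phi(N)\subset\pq^{-r}\varphi^*N.
\end{equation}
As $\pq$ is a unit in $L'[[t]]$, the module $\Phi(N)$ is a model.

\begin{lem}\label{lem:Phi}
\begin{enumerate}
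\item[(1)] The operator $\Phi$ commutes with extension of $L'$, and $\Phi(fN)=f^\varphi\Phi(N)$ for $f\in U$.
\item[(2)] If $N$ is a model over $L_n$ with $n\geqslant1$, then $\Phi(N)$ comes from a model over $L_{n-1}$.
\item[(3)] $\Nb$ is a model over $\Lb$, and $\Phi(\Nb)=\Nb$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (1) follows from flatness and from $(fN)_\Xi=fN_\Xi$. For (2), note that $\varphi(N)$ and $\varphi(N_\Xi)$ lie in $\Dh_{L_{n-1}}[1/t]$. So the intersection can be formed over $A^+_{L_{n-1}}$.

In (3), $\Nb$ is a model by Theorem \ref{thm:berger}. The free modules $\Nb$ and $\Phi(\Nb)$ agree after inverting $\pq$, so it suffices to compare them at the prime $(\pq)$. Let $B'$ be the completion of $\Ainf[1/p]$ at $\pq$. It is a discrete valuation ring with uniformiser $\pq$ in which $\mu$ is a unit, and $\varphi$ induces $\BdR^+\iso B'$. We have $B'\otimes\Nb=B'\otimes V$. On the other hand,
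\[ \BdR^+\otimes\Nb_\Xi=\Fil^0(\BdR\otimes_LD)=\BdR^+\otimes V. \]
Applying $\varphi$ gives $B'\otimes\varphi^*\Nb_\Xi=B'\otimes V$, as required.
\end{proof}

\begin{prop}\label{prop:descent}
There is a model $N$ over $L$ with $\Phi(N)=N$ and $A^+_\Lb N=\Nb$.
\end{prop}
\begin{proof}
The image of $\Nb$ in the finite dimensional $\Lb$-vector space $\Dh_\Lb/t^m$ is an open lattice, and $\bigcup_nL_n$ is dense in $\Lb$. So we can change a basis of $\Nb$ modulo $p\Nb$ to make it congruent modulo $t^m$ to a basis of some $\Dh_{L_n}$. Thus $\Nb$ agrees modulo $t^m$ with the extension of a model over $L_n$. Apply $\Phi^n$. By Lemma \ref{lem:Phi}, $\Nb$ agrees modulo $t^m$ with the extension of a model $N_0$ over $L$.

The models $N_0$ and $\Phi(N_0)$ agree modulo $t^m$, since this is true over $\Lb$. Write $\Phi(N_0)=aN_0$ with $a\in U$ defined over $L$. By the choice of $m$, the equation $h^\varphi a=h$ can be solved coefficient by coefficient, with $h\in U$ defined over $L$. Then $N=hN_0$ is fixed by $\Phi$.

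Put $N'=A^+_\Lb N$, and choose $f\in U$ with $fN'=\Nb$. Let $F=\Hom(N',\Nb)\subset\End(\Dh_\Lb)$. Both models are fixed by $\Phi$, so $f^\varphi\in F$ and $f^\varphi-f\in\mu^mF$. By \eqref{eq:height} we have $F^\varphi\subset\pq^{-2r}F$. Hence Frobenius is topologically nilpotent on $\mu^mF$, and we can alter $f$ by an element of $\mu^mF$ so that $f^\varphi=f$. We still have $fN'=\Nb$. Now $f-1$ is a $\varphi$-invariant element of $t^m\End(\Dh_\Lb)$, so it vanishes by the choice of $m$. Thus $N'=\Nb$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:zero}]
Take $N$ as in Proposition \ref{prop:descent}. By \eqref{eq:height}, $(\varphi^*N)[1/\pq]=N[1/\pq]$. So $A\otimes N$ is an \'etale $\varphi$-module, and its representation of $H$ is $T$. Therefore $A\otimes N=\bD(T)$. It follows that
\[ N[1/\mu]=\bD(T)\cap(\Ainf[1/\mu]\otimes T), \]
and this is stable under $G$. By \eqref{eq:taylor}, $\Dh_L\subset\BdR\otimes V$ is stable under $G$, with trivial action modulo $t$. Hence $N=N[1/\mu]\cap\Dh_L$ is $\Gamma$-stable, with trivial action modulo $\mu$. The action is continuous because it is so on $\bD(T)$. Thus $N$ is a Wach module with $\bT(N)=T$.

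Finally, $M/\mu M=\Dh_L/t=D$. This is compatible with $\varphi$, and with the $\partial_i$ by \eqref{eq:taylor}. With $B'$ as above, an element $x\in M$ lies in $\Fil^lM$ if and only if $\varphi(x)\in\pq^lB'\otimes V$. This means that $x\in t^l\BdR^+\otimes V$, that is, $x\in t^l\Xi_L$. Since $M$ is $t$-adically dense in $\Dh_L$, the image of $\Fil^lM$ in $D$ is $\Fil^lD$.
\end{proof}

\section{Wach complexes}\label{sec:complexes}

The ring $R$ is again of either type. For a Wach module $N$ we write
\[ M=N[1/p],\quad D=M/\mu M,\quad \Delta=A\otimes_{A^+}N,\quad T=\bT(N),\quad V=T[1/p]. \]

\subsection{Definitions}\label{subsec:def}
For a finitely generated $A^+$-module $N'$ with a continuous action of $\Gamma$, put $C(\Gamma,N'[1/p])=C(\Gamma,N')[1/p]$. This functor is exact, by the Artin--Rees lemma and the Mittag-Leffler criterion.

Let $M'$ be $M$ or $\Fil^0M$, and put $F^jM'=M'\cap\mu^jM$. For $a\geqslant0$, define a complex
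\[ \eta_a(M')^n=\big\{x\in C^n(\Gamma,F^{n+a}M'):\ dx\in C^{n+1}(\Gamma,F^{n+a+1}M')\big\}. \]
Note that $\eta_0(M')^0=M'$, because $\Gamma$ acts trivially modulo $\mu$. By \eqref{eq:fil}, $\varphi$ maps $F^j\Fil^0M$ into $F^jM$.

\begin{defi}
Put $\cS(M)=\Eq\big(\varphi,1:\eta_0(\Fil^0M)\to\eta_0(M)\big)$, a subcomplex of $\cH(\Delta)[1/p]$. The \emph{Wach complex} of $N$ is
\[ \cW(N)=\Eq\big(\cS(M)\oplus\cH(\Delta)\rightrightarrows\cH(\Delta)[1/p]\big), \]
where the two maps are the two projections followed by the inclusions.
\end{defi}

These complexes live in non-negative degrees. Since $M\cap\Delta=N$, Theorem \ref{thm:zero} gives
\begin{equation}\label{eq:H0}
H^0\cW(N)=N^{\varphi=1,\Gamma}=T^G,\qquad H^0\cS(M)=V^G.
\end{equation}

Cup products preserve the complexes $\eta_0$. If $f$ and $f'$ are multiplicative, then the formula
\[ (a,b)\cdot(a',b')=\big(aa',\ b\,f'(a')+(-1)^{\deg a}f(a)\,b'\big) \]
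defines an associative product on $\Eq(f,f')$ satisfying the Leibniz rule. So Wach modules form a dg category, with $\cW(\Hom_{A^+}(N,N'))$ as the complex of morphisms from $N$ to $N'$.

\begin{defi}
Let $\DW(R)$ be the homotopy category of one-sided twisted complexes over this dg category \cite{BoK}. An object is a finite formal sum $\bigoplus_iN_i[n_i]$ with a strictly triangular matrix $\delta$ of morphisms of degree one satisfying $d\delta+\delta^2=0$.
\end{defi}

By \cite{BoK}, this is a triangulated category generated by Wach modules, and
\[ \Hom_{\DW(R)}(N,N'[i])=H^i\cW(\Hom_{A^+}(N,N')). \]
Ordinary bounded complexes of Wach modules are twisted complexes. So $\bN$ induces a triangulated functor $K^b(\RepZ(G))\to\DW(R)$.

\subsection{Reduction modulo $\mu$}
Let $\Lambda$ be the exterior algebra over $\Qp$ on the symbols $\omega_i=d\log X_i$. Put $\DR(D)=D\otimes\Lambda$, with differential $\nabla=\sum_i\omega_i\wedge\partial_i$. In degree $n$, its Frobenius is $p^n\varphi$, and $\Fil^0\DR(D)^n=\Fil^{-n}D\otimes\Lambda^n$. Put
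\[ \Syn(D)=\Eq\big(\varphi,1:\Fil^0\DR(D)\to\DR(D)\big). \]

\begin{prop}\label{prop:syn}
There is a natural quasi-isomorphism $\cS(M)\to\Syn(D)$. On cochains of $\Gamma$ with no arguments, it is reduction modulo $\mu$.
\end{prop}
\begin{proof}
By \eqref{eq:fil}, $\gr^jM'=D'_j(j)$, where $D'_j$ is $D$ if $M'=M$, and $\Fil^{-j}D$ if $M'=\Fil^0M$. The group $\Gamma$ acts trivially on $D'_j$. The trivial module $\Zp$ has a resolution by finite free $\Zp[[\Gamma]]$-modules, and likewise for $\Gamma'$. So the cohomology of $D'_j(j)$ is that of $\Qp(j)$ tensored with $D'_j$.

We have $H^b(\Gamma',\Qp(j))=\Lambda^b(j-b)$, with $\omega_i$ corresponding to $c_i$. The group $\Gamma_0$ has no cohomology with coefficients in $\Qp(l)$ for $l\neq0$. The Hochschild--Serre spectral sequence therefore gives
\begin{equation}\label{eq:vanish}
H^n(\Gamma,\gr^jM')=0\ \ (n<j),\qquad H^j(\Gamma,\gr^jM')\iso H^j(\Gamma',\gr^jM')=D'_j\otimes\Lambda^j.
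\end{equation}

Let $\beta$ be the Bockstein operator. By d\'ecalage \cite[1.3.3--1.3.4]{Del}, the natural map
\[ \eta_a(M')/\eta_{a+1}(M')\longrightarrow\big(H^n(\Gamma,\gr^{n+a}M'),\beta\big)_n \]
is a quasi-isomorphism. For $a\geqslant1$ the target is zero by \eqref{eq:vanish}.

For $a=0$ we compute $\beta$ on $\Gamma'$, which fixes $\mu$. The cochain $\mu^nx\cup c_{i_1}\cup\dots\cup c_{i_n}$ has differential $\mu^n\,dx\cup c_{i_1}\cup\dots\cup c_{i_n}$, and $dx\equiv\mu\sum_ic_i\partial_ix$ modulo $\mu^2$. So $\beta=\nabla$, and the target is $\DR(D)$ or $\Fil^0\DR(D)$. Since $\varphi(\mu^n)\equiv p^n\mu^n$ modulo $\mu^{n+1}$, this is compatible with Frobenius.

Finally, choose $m$ with $\varphi(\mu^mN)\subset\pq\mu^mN$. Then $\mu^mM\subset\Fil^0M$, and $\varphi-1$ is a topological automorphism of $\mu^jN$ for each $j\geqslant m$. So $\varphi-1$ is an automorphism of $\eta_m(\Fil^0M)=\eta_m(M)$. Passing to the quotients by $\eta_m$ proves the claim.
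\end{proof}

\begin{cor}\label{cor:les}
There is a natural long exact sequence
\[ \cdots\to H^{i-1}(G,V/T)\to H^i\cW(N)\to H^i\cS(M)\to H^i(G,V/T)\to\cdots. \]
If $T_\bullet$ is a short exact sequence of crystalline lattices, then the total complexes of $\cS(\bN(T_\bullet)[1/p])$ and $\cW(\bN(T_\bullet))$ are acyclic.
\end{cor}
\begin{proof}
The maps $\Delta\to\Delta/p^s$ have continuous set-theoretic sections. So $\cH(\Delta)\to\cH(\Delta)[1/p]$ is injective with cokernel $\varinjlim_s\cH(\Delta/p^s)$. This cokernel computes $H^*(G,V/T)$ by Theorem \ref{thm:phigamma}(3), which gives the sequence.

The functor $T\mapsto\cH(\bD(T))$ is exact, since a short exact sequence of finite projective $A$-modules splits. The assertion for $\cS$ follows from Proposition \ref{prop:syn}, Theorem \ref{thm:zero} and the exactness of $\Fil^l\ODc$. The assertion for $\cW$ follows from these two.
\end{proof}

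\subsection{Kummer extensions}
Let $z_1,\dots,z_d$ be variables with $\varphi(z_i)=z_i$ and $g(z_i)=\chi(g)^{-1}(z_i+c_i(g))$. Put $y_i=\mu z_i$. Then
\[ \varphi(y_i)=\pq\,y_i,\qquad g(y_i)=\frac{g(\mu)}{\chi(g)\mu}\,(y_i+c_i(g)\mu). \]
So $P_n=\bigoplus_{|\alpha|\leqslant n}A^+y^\alpha$ is a Wach module. Setting $y=0$ gives an $A^+$-linear map $\ev:N\otimes P_n\to N$, which commutes with $\varphi$ but in general not with $\Gamma'$.

The filtered $(\varphi,\nabla)$-module of $N\otimes P_n$ is $D_n=\bigoplus_{|\alpha|\leqslant n}Dy^\alpha$, where
\[ \varphi(xy^\alpha)=p^{|\alpha|}\varphi(x)y^\alpha,\qquad \Fil^lD_n=\bigoplus_\alpha\Fil^{l-|\alpha|}D\,y^\alpha. \]
Its connection is given by the operators $\partial_i+\partial/\partial y_i$, with $\partial_i$ acting on coefficients.

\begin{prop}\label{prop:kummer}
For all large $n$, setting $y=0$ and $\omega=0$ gives a quasi-isomorphism
\[ \Syn(D_n)\longrightarrow\big[\Fil^0D\xrightarrow{\ \varphi-1\ }D\big], \]
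where the target is in degrees $0$ and $1$.
\end{prop}
\begin{proof}
Take $n$ so large that, for all $j>n$, we have $\Fil^{-j}D=D$ and $p^j\varphi-1$ is bijective on $D$. The second condition can be met because $\varphi$ is bounded on the $p$-adically complete lattice $N/\mu N$. Let $D_\infty=\prod_\alpha Dy^\alpha$, with the product structures. On the quotient $\DR(D_\infty)/\DR(D_n)$, the subcomplex $\Fil^0$ is everything and $\varphi-1$ is bijective. So $\Syn(D_n)\to\Syn(D_\infty)$ is a quasi-isomorphism.

Consider the $\Qp$-linear automorphism $\Theta=\exp(-\sum_iy_i\partial_i)$ of $D_\infty$. It commutes with $\varphi$ because $\partial_i\varphi=p\varphi\partial_i$. It and its inverse preserve the filtration because $\partial_i\Fil^lD\subset\Fil^{l-1}D$. It does not change constant terms, and
\[ (\partial_i+\partial/\partial y_i)\,\Theta=\Theta\,\partial/\partial y_i. \]
We may therefore replace the differential of $\DR(D_\infty)$ by $\sum_i\omega_i\wedge\partial/\partial y_i$.

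Let $K_w$ be the part of the de Rham complex of $\Qp[y]$ in which the polynomial degree and the degree of the form add up to $w$. Then
\[ \DR(D_\infty)=\prod_{w\geqslant0}D\otimes K_w,\qquad\Fil^0\DR(D_\infty)=\prod_{w\geqslant0}\Fil^{-w}D\otimes K_w. \]
We have $K_0=\Qp$, and $K_w$ is acyclic for $w>0$ by the Poincar\'e lemma. This proves the claim.
\end{proof}

Next, let $(x,v)$ be a $1$-cocycle of $\cS(M)$. Thus $x:\Gamma\to\mu M$ is a cocycle, $v\in M$, and $(\varphi-1)x(g)=(g-1)v$. After multiplying by a power of $p$, we may assume that $x$ takes values in $\mu N$ and that $v\in N$. Then
\begin{equation}\label{eq:ext}
N\oplus A^+e,\qquad g(e)=e+x(g),\qquad\varphi(e)=e+v,
\end{equation}
is a Wach module. In its complex $\cS$, the cocycle $(x,v)$ is the coboundary of $e$.

\begin{cor}\label{cor:rational}
Every class in $H^i\cS(M)$ with $i\geqslant1$ is killed by an embedding of $V$ in a crystalline representation.
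\end{cor}
\begin{proof}
For $i=1$ use \eqref{eq:ext}. For $i\geqslant2$ use $N\subset N\otimes P_n$, together with Propositions \ref{prop:syn} and \ref{prop:kummer}. In both cases the new representation is crystalline by Theorem \ref{thm:zero}.
\end{proof}

\section{The derived equivalence}\label{sec:derived}

The goal of this section is the following result.

\begin{thm}\label{thm:main}
Let $R$ be of type \textup{(I)} or \textup{(II)}. The functor $\bN$ induces an equivalence of triangulated categories $D^b(\RepZ(G))\iso\DW(R)$.
\end{thm}

We first record its consequences.

\begin{cor}\label{cor:ext}
Let $T$ be a crystalline lattice, $V=T[1/p]$ and $D=\ODc(V)$.
\begin{enumerate}
\item[(1)] We have $\Ext^i_{\mathrm{cris}}(\Qp,V)\cong H^i\Syn(D)$ for all $i$. The category $\RepQ(G)$ has homological dimension $d+1$.
\item[(2)] There is a long exact sequence
\[ \cdots\to H^{i-1}(G,V/T)\to\Ext^i_{\mathrm{cris}}(\Zp,T)\to H^i\Syn(D)\to H^i(G,V/T)\to\cdots. \]
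\item[(3)] If $C_s$ is the cone of $p^s:T\to T$ in $D^b(\RepZ(G))$, then $\Hom(\Zp,C_s[i])\cong H^i(G,T/p^s)$ for all $i$.
\end{enumerate}
\end{cor}

\subsection{Torsion classes}
Let $J\subset G$ be the intersection of the kernels of all crystalline representations. The representations $\Zp(1)$ and $\bT(P_1)=\Zp\oplus\bigoplus_i\Zp z_i$ are crystalline, so $J\subset H$.

\begin{prop}\label{prop:J}
For every crystalline lattice $T$ and every $s\geqslant1$, the restriction map $H^1(H,T/p^s)\to H^1(J,T/p^s)$ is zero.
\end{prop}
\begin{proof}
Let $N=\bN(T)$. For $v\in\Delta$, the \'etale $\varphi$-module $\Delta\oplus Ae$ with $\varphi(e)=e+v$ defines a class in $H^1(H,T)$. Let $\rho(v)\in\Hom(J,T)$ be its restriction to $J$. The map $\rho$ is additive, kills $(\varphi-1)\Delta$, and is natural for morphisms of the underlying $\varphi$-modules. It extends to $\rho:\Delta[1/p]\to\Hom(J,V)$. If $(x,v)$ is a $1$-cocycle of $\cS(M)$, then $\rho(v)=0$, because the representation attached to \eqref{eq:ext} is crystalline.

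We claim that
\begin{equation}\label{eq:step}
M=(M\cap\ker\rho)+\mu M.
\end{equation}
Let $\bar v\in D$. By Propositions \ref{prop:syn} and \ref{prop:kummer}, for large $n$ there is a $1$-cocycle $(x',v')$ of $\cS(M\otimes P_n)$ such that the image of $\ev(v')$ in $D$ is congruent to $\bar v$ modulo $(\varphi-1)\Fil^0D$. We have $\rho(v')=0$, and so $\rho(\ev(v'))=0$ by naturality. Adding an element of $(\varphi-1)\Fil^0M$ to $\ev(v')$, we obtain a lift of $\bar v$ in $M\cap\ker\rho$. This proves \eqref{eq:step}.

Now apply \eqref{eq:step} to the Wach modules $\mu^jN(-j)$. Twisting changes neither the \'etale $\varphi$-module nor $\rho$. So $\mu^jM\subset\ker\rho+\mu^{j+1}M$ for all $j\in\mathbb{Z}$. For large $j$, the map $\varphi-1$ is bijective on $\mu^jM$, so $\mu^jM\subset\ker\rho$. Hence $\rho$ vanishes on $M[1/\mu]$.

As $\Hom(J,T)$ embeds in $\Hom(J,V)$, the integral map $\rho$ vanishes on $N[1/\mu]$. Finally, $N[1/\mu]$ surjects onto $\Delta/p^s$, and hence onto $H^1(H,T/p^s)$ by Theorem \ref{thm:phigamma}(2).
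\end{proof}

Let $I$ be the module of continuous functions $G/J\to\Qp/\Zp$, with $G$ acting by right translation.

\begin{cor}\label{cor:I}
The module $I$ is a directed union of modules $V_1/T_1$, with $T_1$ a crystalline lattice and $V_1=T_1[1/p]$. Moreover, $H^i(G,I)=0$ for $i\geqslant1$.
\end{cor}
\begin{proof}
The matrix coefficients of crystalline representations form a $\Qp$-algebra $\mathcal{C}$ of continuous functions on $G/J$. It contains the constants and separates points. By Kaplansky's $p$-adic Stone--Weierstrass theorem \cite{Kap}, it is uniformly dense in the algebra of all continuous functions $G/J\to\Qp$. So $\mathcal{C}\to I$ is surjective. Now $\mathcal{C}$ is a directed union of crystalline subrepresentations $V_1$. Taking for $T_1$ the $\Zp$-valued functions in $V_1$ gives the first claim.

By Shapiro's lemma, restriction followed by evaluation at $1$ gives an isomorphism
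\[ H^i(G,I)\to H^i(J,I)\to H^i(J,\Qp/\Zp). \]
For $i\geqslant2$ the last group vanishes, since $J\subset H$ has $p$-cohomological dimension at most $1$. For $i=1$ the first arrow factors through $H^1(H,I)\to H^1(J,I)$. This map is zero by Proposition \ref{prop:J} and the first claim.
\end{proof}

\begin{lem}\label{lem:torsion}
Let $T$ be a crystalline lattice and $w\in H^j(G,V/T)$. There is a saturated embedding $T\subset T'$ of crystalline lattices such that the image of $w$ in $H^j(G,V'/T')$ is zero if $j\geqslant1$, and comes from $(V')^G$ if $j=0$.
\end{lem}
\begin{proof}
For $j=0$, lift $w$ to $\tilde w\in V$ and take $T'=T+\Zp(\tilde w,1)\subset V\oplus\Qp$.

Let $j\geqslant1$. The class $w$ comes from a class $w_0\in H^j(G,Q)$, where $Q=p^{-s}T/T$ for some $s$. As $J$ acts trivially on $Q$, this module embeds in a finite sum of copies of $I$. By Corollary \ref{cor:I}, there is an embedding $\lambda:Q\to V_1/T_1$ that kills $w_0$, with $T_1$ a crystalline lattice. Put
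\[ T'=\{(a,b)\in p^{-s}T\oplus V_1:\ \lambda(a)+b=0\text{ in }V_1/T_1\}. \]
This is a stable lattice in $V'=V\oplus V_1$, and $T'\cap V=T$ because $\lambda$ is injective. The map $Q\to V/T\to V'/T'$ equals the composite of $\lambda$ with $V_1/T_1\to V'/T'$. So it kills $w_0$.
\end{proof}

\subsection{Obtaining the equivalence}

\begin{prop}\label{prop:efface}
Let $T_0$ and $T$ be crystalline lattices and $i\geqslant1$. Every morphism $\bN(T_0)\to\bN(T)[i]$ in $\DW(R)$ is killed by a saturated embedding $T\subset T'$ of crystalline lattices.
\end{prop}
\begin{proof}
First let $T_0=\Zp$, and take a class in $H^i\cW(\bN(T))$. By Corollary \ref{cor:rational}, its image in $H^i\cS(M)$ is killed by an embedding $V\subset V'$. If $T''\subset V'$ is any stable lattice, then $T+p^sT''$ meets $V$ in $T$ for large $s$. After this saturated embedding, Corollary \ref{cor:les} shows that the class comes from $H^{i-1}(G,V/T)$. Lemma \ref{lem:torsion} then kills it, using \eqref{eq:H0} if $i=1$.

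In general, the class lies in $H^i\cW(\bN(\Hom(T_0,T)))$. So it is killed by a saturated embedding $\Hom(T_0,T)\subset Z$. Push out $T_0\otimes\Hom(T_0,T)\subset T_0\otimes Z$ along the evaluation map to $T$. This gives a saturated embedding $T\subset T'$ of crystalline lattices. By adjunction, $\Hom(T_0,T)\to\Hom(T_0,T')$ factors through $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_\bullet$ be a short exact sequence, viewed as a complex. Apply Corollary \ref{cor:les} to $\Hom(T_0,T_\bullet)$. It shows that there are no nonzero morphisms from $\bN(T_0)$ to any shift of $\bN(T_\bullet)$. As Wach modules generate $\DW(R)$, the object $\bN(T_\bullet)$ is zero. Short exact sequences generate all bounded acyclic complexes, so $\bN$ factors through $D^b(\RepZ(G))$.

Fix $T_0$. We obtain a morphism of $\delta$-functors
\[ \theta^i_T:\Ext^i_{\mathrm{cris}}(T_0,T)\longrightarrow\Hom_{\DW(R)}(\bN(T_0),\bN(T)[i]). \]
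Both sides vanish for $i<0$, and $\theta^0$ is bijective by \eqref{eq:H0}. Let $i\geqslant1$ and assume that $\theta^{i-1}$ is bijective for all lattices.

By Proposition \ref{prop:efface}, a class in the target of $\theta^i_T$ is killed by some $T\subset T'$. So it is the boundary of a class of degree $i-1$ for $T'/T$, and hence lies in the image of $\theta^i_T$. Next, let $\xi\in\ker\theta^i_T$. Being a Yoneda class, $\xi$ is the boundary of some $\xi'\in\Ext^{i-1}_{\mathrm{cris}}(T_0,T'/T)$. Then $\theta^{i-1}(\xi')$ has zero boundary, so it comes from $T'$. By induction $\xi'$ also comes from $T'$, and so $\xi=0$.

Thus all $\theta^i$ are bijective, and the functor is fully faithful by d\'evissage. Its essential image is triangulated and contains all Wach modules by Theorem \ref{thm:zero}. So it is an equivalence.
\end{proof}

The next lemma also holds for an infinite $p$-basis, with the same proof.

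\begin{lem}\label{lem:psi}
The element $1$ is not a finite sum $\sum_i\partial_i(a_i)$ with $a_i\in R[1/p]$.
\end{lem}
\begin{proof}
Every $a\in R$ is uniquely a $p$-adically convergent sum $\sum_\alpha X^\alpha\varphi(a_\alpha)$ with $0\leqslant\alpha_i<p$. Put $\psi(a)=a_0$. Then $\psi$ is $\Zp$-linear, $\psi(1)=1$ and $\psi\partial_i=p\partial_i\psi$. If $p^s=\sum_i\partial_i(b_i)$ with $b_i\in R$, then applying $\psi^{s+1}$ gives $p^s\in p^{s+1}R$, which is false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
Repeat the last two proofs for $\RepQ(G)$, with $\cS$ in place of $\cW$. Only Corollary \ref{cor:rational} is needed for effaceability. With Proposition \ref{prop:syn}, this gives the isomorphism in (1). The complex $\Syn(D)$ lives in degrees $[0,d+1]$, which bounds the homological dimension. For $V=\Qp(r)$ with $r>d$, we have $\Fil^0\DR(D)=0$. So $\Ext^{d+1}_{\mathrm{cris}}(\Qp,\Qp(r))\cong H^d_{\mathrm{dR}}(R[1/p])$, which is nonzero by Lemma \ref{lem:psi}.

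Claim (2) follows from Theorem \ref{thm:main} and Corollary \ref{cor:les}. For (3), the kernel of the projection $\cW(N)\to\cH(\Delta)$ is a complex of $\Qp$-vector spaces. So the cone of $p^s$ on $\cW(N)$ is quasi-isomorphic to $\cH(\Delta/p^s)$, and Theorem \ref{thm:phigamma}(3) applies.
\end{proof}

\subsection{Infinite $p$-bases}\label{subsec:infinite}
Finally, let $R=O_L$ be as in type (I), but with an infinite $p$-basis $(X_i)_{i\in\Sigma}$. We assume that $\Sigma$ contains the positive integers. With $\Gamma=\Zp^\Sigma\rtimes\Zp^\times$, the definitions of Wach modules, of $\cW$ and of $\DW(R)$ apply without change.

In the bounded derived category of an exact category, a morphism of degree two between objects of that category is a product of two morphisms of degree one through such an object. So the next result proves Theorem \ref{thm:intro}(2).

\begin{prop}\label{prop:infinite}
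There is a morphism $A^+\to\mu^{-2}A^+(2)[2]$ in $\DW(R)$ that does not factor through $N[1]$ for any Wach module $N$.
\end{prop}
\begin{proof}
Consider the continuous cocycle $w=\sum_{n\geqslant1}p^n\,c_{2n-1}\cup c_{2n}$ of $\Gamma$. It takes values in $\Zp(2)\subset\mu^2\cdot\mu^{-2}A^+(2)$ and is fixed by $\varphi$. So $(w,0)$ is a cocycle of both $\cS$ and $\cH$, and defines a class in $H^2\cW(\mu^{-2}A^+(2))$.

Suppose that this class factors through $N[1]$, with $N$ of rank $h$. Put $m=h+1$, and restrict cochains to the subgroup $\Zp^{2m}$ generated by $\gamma_1,\dots,\gamma_{2m}$. As in the proof of Proposition \ref{prop:syn}, taking the class of an $n$-cochain modulo $\mu^{n+1}$ defines a map from $\eta_0$ to the de Rham complex in the variables $X_1,\dots,X_{2m}$. This map respects products, as does the projection $\cW\to\eta_0$. Their composite sends our class to that of
\[ \bar w=\sum_{n=1}^mp^n\,\omega_{2n-1}\wedge\omega_{2n}. \]
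Choose a basis of $N/\mu N$. The factorisation shows that $\bar w$ differs by an exact form from a sum $\sum_{j=1}^hb_j\wedge a_j$ of products of $1$-forms. The $m$-th exterior power of this sum is zero, because $m>h$. Hence
\[ \bar w^{\wedge m}=m!\,p^{m(m+1)/2}\,\omega_1\wedge\dots\wedge\omega_{2m} \]
is exact. This contradicts Lemma \ref{lem:psi}.
\end{proof}

\begin{thebibliography}{BBD82}
\bibitem[Abh23a]{AbhA} Abhinandan, \emph{Crystalline representations and Wach modules in the imperfect residue field case}, arXiv:2308.11191.
\bibitem[Abh23b]{AbhB} Abhinandan, \emph{Crystalline representations and Wach modules in the relative case II}, arXiv:2309.16446.
\bibitem[Abh24]{AbhC} Abhinandan, \emph{Crystalline part of the Galois cohomology of crystalline representations}, arXiv:2405.17012.
\bibitem[AB26]{AB} Abhinandan and D. Benois, \emph{Log-crystalline representations and $(\varphi,\Gamma)$-modules}, arXiv:2609.11266.
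\bibitem[And06]{And} F. Andreatta, \emph{Generalized ring of norms and generalized $(\varphi,\Gamma)$-modules}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem[AI08]{AI} F. Andreatta and A. Iovita, \emph{Global applications of relative $(\varphi,\Gamma)$-modules I}, Ast\'erisque 319 (2008).
\bibitem[BBD82]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[Ber04]{Ber} L. Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. 140 (2004).
\bibitem[BMS18]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[BK90]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I (1990).
\bibitem[BK91]{BoK} A. Bondal and M. Kapranov, \emph{Enhanced triangulated categories}, Math. USSR Sb. 70 (1991).
\bibitem[Bri06]{Bri06} O. Brinon, \emph{Repr\'esentations cristallines dans le cas d'un corps r\'esiduel imparfait}, Ann. Inst. Fourier 56 (2006).
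\bibitem[Bri08]{Bri08} O. Brinon, \emph{Repr\'esentations $p$-adiques cristallines et de de Rham dans le cas relatif}, M\'em. Soc. Math. Fr. 112 (2008).
\bibitem[BT08]{BT} O. Brinon and F. Trihan, \emph{Repr\'esentations cristallines et $F$-cristaux: le cas d'un corps r\'esiduel imparfait}, Rend. Semin. Mat. Univ. Padova 119 (2008).
\bibitem[Col99]{Col} P. Colmez, \emph{Repr\'esentations cristallines et repr\'esentations de hauteur finie}, J. Reine Angew. Math. 514 (1999).
\bibitem[Del71]{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[DZ26]{DZ} H. Du and L. Zhao, \emph{A prismatic Herr complex for Bloch--Kato Selmer groups}, arXiv:2611.37653.
\bibitem[Fon90]{Fon} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II (1990).
\bibitem[GL16]{GL} H. Gao and T. Liu, \emph{Loose crystalline lifts and overconvergence of \'etale $(\varphi,\tau)$-modules}, arXiv:1606.07216.
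\bibitem[GL12]{GeL} A. Genestier and V. Lafforgue, \emph{Structures de Hodge--Pink pour les $\varphi/\mathfrak{S}$-modules de Breuil et Kisin}, Compos. Math. 148 (2012).
\bibitem[Her98]{Her} L. Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France 126 (1998).
\bibitem[Kap50]{Kap} I. Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. 1 (1950).
\bibitem[Kis06]{Kis} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Progr. Math. 253 (2006).
\bibitem[Nek06]{Nek} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem[Pen25]{Pen} D. Pentland, \emph{Syntomification and crystalline local systems}, arXiv:2510.16961.
\bibitem[Sch06]{Sch} A. J. Scholl, \emph{Higher fields of norms and $(\varphi,\Gamma)$-modules}, Doc. Math., Extra Volume Coates (2006).
\bibitem[Wac96]{Wac} N. Wach, \emph{Repr\'esentations $p$-adiques potentiellement cristallines}, Bull. Soc. Math. France 124 (1996).
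\end{thebibliography}

\end{document}
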